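\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\actson}{\curvearrowright}
\newcommand{\hsof}{h^{\mathrm{tp}}_{\Sigma}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rest}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\begin{document}

\title{A minimal subshift of finite type with positive sofic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} We study whether finitely many local rules can force a dynamical system to have positive entropy. A minimal subshift of finite type over an amenable group has zero entropy, and Burton's theorems on naive entropy imply that over a free group it has sofic entropy at most zero. We show that this principle fails for sofic groups in general, and already for the product of a nonabelian free group with $\ZZ^3$. Over this group we construct a minimal subshift of finite type whose sofic entropy is positive along every cofinal sequence of finite quotients. Thus positive sofic entropy can be stable under perturbation: the generic action of this group on the Cantor set has a factor with positive sofic entropy, and the subshifts with sofic entropy at most zero are not dense among all subshifts. \end{abstract}

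\section{Introduction.}

Entropy measures the rate at which a dynamical system produces information. Its classical theory covers actions of amenable groups \cite{OW87}, and it was extended to sofic groups by Bowen \cite{Bow10} for measurable systems and by Kerr and Li \cite{KL11,KL13} for topological systems. A recurring theme is that positive entropy is fragile, in the sense that an arbitrarily small perturbation will remove it. Glasner and Weiss showed in \cite{GW01} that the generic homeomorphism of the Cantor set has zero entropy. Frisch and Tamuz proved the same for the generic subshift over a finitely generated amenable group in \cite{FT17}, and Bowen showed in \cite{Bow16} that the generic measure-preserving action of any countably infinite group has zero Rokhlin entropy. In \cite{Bur17}, Burton used naive entropy to treat topological actions of free groups. He proved that zero naive entropy implies sofic entropy at most zero, and that the generic action of a free group on the Cantor set has zero naive entropy. Since naive entropy cannot increase under a factor map, every factor of the generic action has sofic entropy at most zero.\\
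\\
It is natural to ask whether positive sofic entropy is fragile for every group. The sharpest way for this to fail would be a minimal subshift of finite type (SFT) with positive entropy. Such a system is cut out by finitely many local rules, and no further rule can be added without making it empty. It cannot exist over $\ZZ^d$ by a theorem of Quas and Trow \cite{QT00}, nor over any amenable group \cite{Bar21,BGL22}. In fact, over an amenable group an SFT of positive entropy $h$ has subsystems whose entropies are dense in $[0,h]$, see \cite{BMP}. As far as we know, no example was known over any sofic group. Our main result provides one. Here $\FF_k$ is the free group of rank $k$ and $\hsof$ is topological sofic entropy.

\begin{theorem} \label{thm1} Let $k \geq 2$ and $\Gamma = \FF_k \times \ZZ^3$. There is a minimal subshift of finite type $X$ over $\Gamma$ such that $\hsof(\Gamma \actson X) > 0$ for every sofic approximation $\Sigma$ given by a cofinal sequence of finite quotients of $\Gamma$. \end{theorem}

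The link with generic actions is the following simple observation, which is in the spirit of \cite{Dou}. Let $\mathrm{A}_{\mathrm{top}}(\Gamma,2^\NN)$ be the Polish space of actions of $\Gamma$ on the Cantor set, with the topology of uniform convergence of each group element.

\begin{proposition} \label{prop1} If $X$ is a minimal subshift of finite type over a countable group $\Gamma$, then the actions which factor onto $X$ form a dense open subset of $\mathrm{A}_{\mathrm{top}}(\Gamma,2^\NN)$. \end{proposition}

So the results of \cite{Bur17} rule out minimal SFTs of positive sofic entropy over free groups. On the other hand, Theorem \ref{thm1} shows that the conclusions of \cite{Bur17} and \cite{FT17} do not survive taking the product of a free group with an abelian group.

\begin{corollary} \label{cor1} Let $\Gamma$ and $\Sigma$ be as in Theorem \ref{thm1}.
\begin{description}
\item[(1)] The generic action of $\Gamma$ on the Cantor set has a factor with positive sofic entropy.
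\item[(2)] For some finite alphabet $\cA$, the space of nonempty subshifts of $\cA^\Gamma$ with the Hausdorff topology has an isolated point with positive sofic entropy.
\end{description} \end{corollary}

Over an amenable group, positive entropy gives two patterns with the same boundary, and one of them can then be forbidden. Barbieri, Garc\'ia-Ramos and Li observed in \cite{BGL22} that this step breaks down over $\FF_2$. The SFT of perfect matchings of the Cayley tree has positive sofic entropy, although no matching can be altered on a finite set. That example has periodic points and is far from minimal, but our entropy has a similar origin. It comes from flows modulo $2$ on a subforest of the Cayley tree. On finite models the forest has many cycles, so there are exponentially many flows. However, the forest also contains large finite branches, and the flow out of a finite branch is determined. In Section \ref{sec3} we arrange that these branches force every flow pattern to appear, wherever it could appear.\\
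\\
The remaining task is to describe the forests by local rules. The self-simulation theorem of Barbieri, Sablik and Salo \cite{BSS} does this kind of job on certain nonamenable groups, but it relies on paradoxical decompositions, which exclude invariant measures and hence finite models. In Section \ref{sec4} we instead test the forest along the abelian directions, as in \cite{BS19}, using Barrington's commutator technique \cite{Barr89}. The difficulty is to keep the resulting SFT minimal. Our one substantial external input is a theorem of Durand and Romashchenko \cite{DR21} about SFTs over $\ZZ^d$. We also borrow the method of obtaining minimality by periodically planting all patterns, which is used for general groups in \cite{Wei12,Ele21}. The fact that generic and almost every leaf of a minimal lamination can have different numbers of ends goes back to Blanc \cite{Bla01}.

\subsection{Notational preliminaries.}

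For a finite alphabet $\cA$, a countable group $\Gamma$ acts on $\cA^\Gamma$ by $(\gamma \cdot \xi)(\delta) = \xi(\delta\gamma)$. A subshift is a closed invariant subset, and a pattern is a function from a finite subset of $\Gamma$ to $\cA$. A set of local rules consists of a finite set $K \subseteq \Gamma$ and a list of allowed patterns on $K$. A configuration $\xi$ obeys the rules at $\gamma$ if $(\gamma \cdot \xi) \rest K$ is allowed, and the configurations which obey the rules everywhere form an SFT. A nonempty subshift is minimal if and only if each pattern that occurs in it occurs in each of its points.\\
\\
A sequence $(N_n)$ of finite index normal subgroups of $\Gamma$ is cofinal if every finite index subgroup contains $N_n$ for all large $n$. When $\Gamma$ is infinite and residually finite, the actions of $\Gamma$ on $\Gamma/N_n$ then form a sofic approximation. We write $e$ for the identity of $\Gamma$ or of a free group, and $\mathrm{val}(j)$ for the $2$-adic valuation of $j$.

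\section{Sofic entropy and subshifts of finite type.}

\subsection{Topological sofic entropy.}

We use the definition from \cite{KL13}, as recalled in Section 3.2 of \cite{Bur17}. Let $\Sigma$ be given by $(N_n)$ and fix a compatible metric on $X$. Let $\mathrm{Map}_n(F,\delta)$ be the set of maps $\phi: \Gamma/N_n \to X$ such that, for each $\gamma$ in the finite set $F$, the quadratic mean of the distance between $\phi(\gamma v)$ and $\gamma \cdot \phi(v)$ is at most $\delta$. Let $\mathrm{Sep}_\epsilon$ denote the largest size of a subset which is $\epsilon$-separated in the uniform metric. Then
\[ \hsof(\Gamma \actson X) = \sup_{\epsilon > 0} \, \inf_{F,\delta} \, \limsup_{n \to \infty} \frac{\log \mathrm{Sep}_\epsilon(\mathrm{Map}_n(F,\delta))}{|\Gamma/N_n|}. \]
We need only the following standard lower bound. We regard functions on $\Gamma/N_n$ as periodic configurations on $\Gamma$.

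\begin{lemma} \label{lemcount} Let $X \subseteq \cA^\Gamma$ be an SFT and let $\delta_n \to 0$. Suppose that for all large $n$ there are at least $\exp(c|\Gamma/N_n|)$ functions $\Gamma/N_n \to \cA$ which obey the rules at all but a fraction $\delta_n$ of the points. Then $\hsof(\Gamma \actson X) \geq c$. \end{lemma}

\begin{proof} Fix a finite set $E \subseteq \Gamma$ containing $e$. By compactness there is a finite set $E'$ such that any configuration obeying the rules throughout $E'$ agrees on $E$ with a point of $X$. Let $\xi$ be one of the given functions. We can choose $\phi: \Gamma/N_n \to X$ so that $\phi(\gamma N_n)$ agrees with $\gamma \cdot \xi$ on $E$, for all but a fraction $|E'|\delta_n$ of the cosets. Given $F$ and $\delta$, we have $\phi \in \mathrm{Map}_n(F,\delta)$ once $E$ and then $n$ are large. The function $v \mapsto \phi(v)(e)$ determines $\xi$ outside a fraction $|E'|\delta_n$ of the points, so it arises from at most $\exp(o(|\Gamma/N_n|))$ choices of $\xi$. Maps for which this function differs are $\epsilon$-separated, for an $\epsilon$ depending only on the metric. \end{proof}

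\subsection{Proof of Proposition \ref{prop1}.}

Suppose that an action $a$ factors onto $X \subseteq \cA^\Gamma$. The factor map has the form $z \mapsto (\varphi(\gamma^a z))_{\gamma \in \Gamma}$ for a continuous $\varphi: 2^\NN \to \cA$. If $b$ is close enough to $a$, then $\varphi \circ \gamma^b = \varphi \circ \gamma^a$ for all $\gamma$ in the set $K$ defining the rules. Hence $z \mapsto (\varphi(\gamma^b z))_{\gamma \in \Gamma}$ takes values in $X$, and by minimality it is onto. This proves openness.

For density, fix an action $a$, a finite set $F \ni e$ and a clopen partition $\mathcal{P}$ of $2^\NN$. Choose a homeomorphism $\psi: 2^\NN \to 2^\NN \times X$ which maps each atom $C$ of $\bigvee_{\gamma \in F} (\gamma^a)^{-1}\mathcal{P}$ onto $C \times X$. Let $b$ be the pullback by $\psi$ of the product of $a$ and the shift on $X$. Then $b$ factors onto $X$, and $\gamma^a z$ and $\gamma^b z$ lie in the same atom of $\mathcal{P}$ for all $z$ and all $\gamma \in F$. \qed\\
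\\
Part (1) of Corollary \ref{cor1} follows from this and Theorem \ref{thm1}. For part (2), a nonempty subshift close to $X$ obeys the rules of $X$, so it is equal to $X$.

\subsection{Simulation over $\ZZ^d$.} \label{secsim}

A subshift over $\ZZ^d$ is effective if it is defined by a recursively enumerable set of forbidden patterns.

\begin{theorem}[Durand and Romashchenko \cite{DR21}] \label{thmDR} Let $T$ be a minimal effective subshift over $\ZZ^d$. There is a minimal SFT $D$ over $\ZZ^{d+1}$ and a map between alphabets which sends $D$ onto the set of configurations that are constant in the last coordinate and restrict to a point of $T$ in the first $d$ coordinates. \end{theorem}

We now fix notation for the rest of the paper. Let $m \geq 11$, let $\FF$ be the free group on $S = \{s_1,\ldots,s_m\}$ and let $\Gamma = \FF \times \ZZ^3$. We return to $\FF_k$ in Section \ref{secconc}. The Cayley tree of $\FF$ has edges $\{h,sh\}$ for $h \in \FF$ and $s \in S$, and $B(n)$ is its ball of radius $n$ about $e$. We write points of $\ZZ^3$ as $t = (t_1,t_2,t_3)$.\\
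\\
Apply Theorem \ref{thmDR} to the Thue--Morse shift, add a direction in which all configurations are constant, and permute coordinates. For $i = 1,2,3$ this gives a minimal SFT $\Omega_i$ over $\ZZ^3$ in which each $\omega_i \in \Omega_i$ projects, symbol by symbol, to a function $\theta_i: \ZZ^3 \to \ZZ/2$. This function depends only on $t_i$, and as a function of $t_i$ it is a point of the Thue--Morse shift. The product $\Omega = \Omega_1 \times \Omega_2 \times \Omega_3$ is a minimal $\ZZ^9$-system.

Let $\chi = (\chi_1,\chi_2,\chi_3): \FF \to (\ZZ^3)^3$ be a homomorphism which sends $s_1,\ldots,s_9$ to the standard basis and the other generators to $0$. We order the basis so that $\chi_i(s_i)$ is the $i$-th unit vector of $\ZZ^3$ for $i = 1,2,3$. We identify $\omega \in \Omega$ with the configuration
\[ (h,t) \mapsto \bigl( \omega_i(t+\chi_i(h)) \bigr)_{i=1}^3 \]
on $\Gamma$. This makes $\Omega$ an SFT over $\Gamma$. Its rules say that the $i$-th component obeys the rules of $\Omega_i$ along $\ZZ^3$, and takes the same value at $(sh,t)$ and at $(h,t+\chi_i(s))$. The group $\FF$ acts on $\Omega$ through $\chi$. For $\omega \in \Omega$ we put
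\[ \theta(h,t) = \prod_{i=1}^3 \theta_i(t+\chi_i(h)). \]

\begin{lemma} \label{lemspan} There is a computable sequence $(L_n)$ with the following property. For $g \in \FF$ and a choice of sign let
\[ J_n^{\pm}(g) = \bigl\{ s_3^{\pm j_3} s_2^{\pm j_2} s_1^{\pm j_1} g : 0 \leq j_1,j_2,j_3 < L_n \bigr\}. \]
Then for every $\omega \in \Omega$, the functions $\theta(h,\cdot)$ with $h \in J_n^{\pm}(g)$ span the space of all functions $[-n,n]^3 \to \ZZ/2$. \end{lemma}

\begin{proof} The Thue--Morse words of length $2n+1$ span $(\ZZ/2)^{2n+1}$. Otherwise the points of the Thue--Morse shift would satisfy a nontrivial linear recurrence, and would be periodic. Choose $L_n$ so that every Thue--Morse word of length $L_n+2n$ contains all those of length $2n+1$. The functions in question are then the tensor products of three spanning families. \end{proof}

\section{A minimal subshift of forests.} \label{sec3}

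Let $G$ be the alternating group on five letters, with identity $1$, and let $A = \{\mathrm{open},\mathrm{closed}\}^S \times G$. A configuration $y \in A^\FF$ declares each edge $\{h,sh\}$ of the Cayley tree to be open or closed, and gives each vertex $h$ a label $\ell_y(h) \in G$. A cluster of $y$ is a connected component of the graph of open edges.

\subsection{Frames.}

The Schreier graph of an $\FF$-set $V$ has an edge from $v$ to $sv$ for each $(v,s) \in V \times S$.

\begin{definition} A \textbf{frame} consists of a finite $\FF$-set $V$, a partition of the edges of its Schreier graph into deleted edges, tree edges and undecided edges, a labelling of some of the vertices by elements of $G$, and a special vertex $v^*$. We require the following.
\begin{description}
\item[(F1)] The tree edges form a spanning tree.
\item[(F2)] More than $(m-1)|V|$ edges are not deleted.
\item[(F3)] The vertex $v^*$ is unlabelled and is fixed by $s_1,\ldots,s_9$, and these nine loops are undecided.
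\end{description} \end{definition}

By (F1) and (F2) a frame has at least $m$ undecided edges. Each $v \in V$ gives a covering map $h \mapsto hv$ from the Cayley tree to the Schreier graph, and we use it to pull back the three kinds of edges, the labels and the special vertex. The components formed by the tree edges in the Cayley tree are called tiles. Each tile maps bijectively onto $V$, and contracting the tiles leaves a tree.

Let $Y(V,v)$ be the set of $y \in A^\FF$ in which all deleted edges are closed, all tree edges are open, all prescribed labels are respected and all clusters are infinite. This set is compact and $h \cdot Y(V,v) = Y(V,hv)$. Hence $Y(V) = \bigcup_{v \in V} Y(V,v)$ is a subshift.\\
\\
Fix $v$ and let $E$ be a finite connected union of tiles. A block on $E$ is a choice of labels for the vertices of $E$ and of states for the edges inside $E$, consistent with the frame, such that each component of open edges in $E$ meets an undecided edge leaving $E$. Every point of $Y(V,v)$ restricts to a block on $E$. Conversely, every block extends to a point of $Y(V,v)$ by opening all the other undecided edges. Indeed, each tile outside $E$ has an undecided edge leading away from $E$. In particular $Y(V,v)$ is nonempty, and we can compute the patterns which occur in $Y(V)$.

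\begin{lemma} \label{lemrefine} Given a frame $V$, an integer $\rho$ and a rational $\epsilon > 0$, we can compute a frame $V'$ with $|V'| \geq 2|V|$ and an equivariant map $V' \to V$ with the following properties.
\begin{description}
\item[(1)] Deleted edges, tree edges and labels of $V$ lift to deleted edges, tree edges and labels of $V'$.
\item[(2)] For each pattern $p$ on $B(\rho)$ which occurs in $Y(V)$, there is $v' \in V'$ such that $y \rest B(\rho) = p$ for all $y \in Y(V',v')$.
\item[(3)] At most a fraction $\epsilon$ of the vertices above any unlabelled vertex of $V$ are labelled.
\end{description} \end{lemma}

\begin{proof} For each $v \in V$, list all blocks on the union of the tiles meeting $B(\rho+1)$. Regard these blocks as disjoint, and let $I$ be the set of all their tiles. Let $b$ be an edge of $V$ which is not a tree edge. Each tile is the source of one lift of $b$ and the target of one lift of $b$, so the lifts lying inside blocks define a partial injection of $I$. It has no cycles, since the tiles of a block form a tree. It therefore partitions $I$ into maximal paths, some of which may be single tiles.

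Let $O$ be a large finite set. Choose pairwise disjoint sets $O_b \subseteq O$, where $O_b$ has one element for each maximal path of $b$, and choose $o \in O \setminus \bigcup_b O_b$. Define a permutation $\pi_b$ of $I \sqcup O$ as follows. Close each maximal path into a cycle through its own element of $O_b$. On $O \setminus O_b$ let $\pi_b$ be the identity, with two exceptions: we fix two undecided edges $b_1,b_2$ other than the loops in (F3), and let $\pi_{b_i}$ be a single cycle on $O \setminus O_{b_i}$. For tree edges let $\pi_b$ be the identity. Put
\[ V' = V \times (I \sqcup O), \qquad s(v,i) = (sv, \pi_{(v,s)}(i)). \]
Each block embeds in $V \times I$, and each edge leaving a block goes to $V \times O$.

Delete the lifts of deleted edges and the edges which are closed in the blocks. Label the lifts of labelled vertices, and copy the labels of the blocks. The edges which are not deleted connect $V \times O$, because the long cycles of $\pi_{b_1}$ and $\pi_{b_2}$ cover $O$ and share the point $o$. By the definition of a block, they also connect every vertex of $V \times I$ to $V \times O$. The lifts of tree edges and the open edges of the blocks together form a forest. Extend it to a spanning tree using edges which are not deleted, and let the remaining such edges be undecided. Take $(v^*,o)$ as the special vertex.

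Now (F1), (F3) and (1) hold. Inside the blocks all edges are decided and all vertices are labelled, which gives (2). The number of new deleted edges and new labels does not depend on $O$. Since the inequality in (F2) is strict for $V$, both (F2) and (3) hold when $O$ is large. \end{proof}

\subsection{The subshift $Y$.}

Let $V_0$ be the frame with one unlabelled vertex and $m$ undecided loops. Given $V_n$, let
\begin{equation} \label{eqrho} \rho_n = n + 3|V_n| + 3L_n + 2 \end{equation}
and obtain $V_{n+1}$ from Lemma \ref{lemrefine} with $\rho = \rho_n$ and $\epsilon = 2^{-n-1}$. The subshifts $Y(V_n)$ decrease, and we set
\[ Y = \bigcap_{n=0}^\infty Y(V_n). \]
By part (2) of the lemma,
\begin{equation} \label{eqpat} \text{every pattern on } B(\rho_n) \text{ which occurs in } Y(V_n) \text{ occurs in every point of } Y. \end{equation}
Thus $Y$ is minimal, and it is decidable whether a given pattern occurs in $Y$. We need two further properties.

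\begin{lemma} \label{lemjoint} The diagonal action of $\FF$ on $Y \times \Omega$ is minimal. \end{lemma}

\begin{proof} Let $(y,\omega) \in Y \times \Omega$ and let $U \subseteq Y$ be nonempty and open. By Lemma \ref{lemrefine}(2) there are $n$ and $v' \in V_n$ with $Y \cap Y(V_n,v') \subseteq U$. Choose $v$ with $y \in Y(V_n,v)$. Then $h \cdot y \in U$ whenever $hv = v'$. The set of such $h$ has the form $g' \, \mathrm{Stab}(v^*) \, g$, so by (F3) its image under $\chi$ is all of $\ZZ^9$. The lemma follows because $\Omega$ is a minimal $\ZZ^9$-system. \end{proof}

\begin{lemma} \label{lemflex} Let $U \subseteq Y$ be nonempty and open, and let $N \in \NN$. There are $n$ and $v \in V_n$ with the following property. Let $J \subseteq \FF$ have at most $N$ elements, and suppose that $hv$ is unlabelled for each $h \in J$. Then there is $y \in U$ which remains in $U$ after any change of its labels on $J$. \end{lemma}

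\begin{proof} Choose $n$ with $2^n > N$ and $v \in V_n$ with $Y \cap Y(V_n,v) \subseteq U$. Let $v_n = v$, and for $i \geq n$ let $v_{i+1} \in V_{i+1}$ be a uniformly random lift of $v_i$. Then $hv_{i+1}$ is a uniformly random lift of $hv_i$. By Lemma \ref{lemrefine}(3), for each $h \in J$ the probability that some $hv_i$ is labelled is at most $2^{-n}$. So for some choice of lifts, $hv_i$ is unlabelled for all $h \in J$ and all $i \geq n$. The set $\bigcap_{i \geq n} Y(V_i,v_i)$ is nonempty by compactness, is contained in $U$, and is preserved by changing labels on $J$. \end{proof}

\subsection{Flows.}

Given $(y,\omega) \in Y \times \Omega$, define the charge $q(h,t)$ to be $\theta(h,t)$ if $\ell_y(h) \neq 1$, and $0$ otherwise.

\begin{definition} A \textbf{flow} for $(y,\omega)$ assigns a value $x(\eta,t) \in \ZZ/2$ to each edge $\eta$ of the Cayley tree and each $t \in \ZZ^3$, in such a way that $x(\eta,t) = 0$ when $\eta$ is closed and
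\begin{equation} \label{eqflow} \sum_{\eta \ni h} x(\eta,t) = q(h,t) \quad \text{for all } (h,t) \in \Gamma. \end{equation} \end{definition}

We regard a flow as a configuration on $\Gamma$ by recording $x(\{h,sh\},t)$ at $(h,t)$, for each $s \in S$. Flows always exist. Indeed, each component of open edges in a ball has an open edge leaving the ball. We can solve (\ref{eqflow}) on the component by working from its leaves toward that edge, and then apply compactness.

The next proposition is the reason that the flows will not destroy minimality.

\begin{proposition} \label{propforce} Let $x$ be a flow for $(y,\omega) \in Y \times \Omega$ and let $n \in \NN$. There is $y' \in Y$ which agrees with $y$ on $B(n)$, such that every flow for $(y',\omega)$ agrees with $x$ on $B(n) \times [-n,n]^3$. \end{proposition}

\begin{proof} Choose $v$ with $y \in Y(V_n,v)$, and let $E$ be the union of the tiles meeting $B(n)$. For each component $C$ of open edges of $y$ in $E$, select one open edge $\eta_C$ which leaves $E$ from $C$.

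Let $\eta$ be an open edge leaving $E$ which was not selected, and let $g$ be the special vertex of the tile that it enters. By (F3), each of the sets $J_n^{+}(g)$ and $J_n^{-}(g)$ consists of special vertices and spans a subtree made of undecided edges. These subtrees meet only in $g$, so one of them avoids $\eta$ and lies on the far side of $\eta$ from $E$. Call its vertex set $J_\eta$, and let $E_\eta$ be the union of the tiles meeting $J_\eta$. The sets $E_\eta$ are disjoint from $E$ and from each other.

We define a configuration $y''$ consistent with the frame. It agrees with $y$ on the vertices of $E$ and on all edges meeting $E$. The undecided edges leaving $E_\eta$ are closed, except for $\eta$ itself, and all remaining undecided edges are open. Every tile outside $E \cup \bigcup_\eta E_\eta$ has an open edge leading away from this set, and every tile inside it is joined to such a tile through some $\eta_C$. So all clusters are infinite. Choose arbitrary labels at the unlabelled vertices outside $E \cup \bigcup_\eta J_\eta$. The vertices of $J_\eta$ are unlabelled, so by Lemma \ref{lemspan} we can label them in such a way that the charge of $(y'',\omega)$ satisfies
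\begin{equation} \label{eqbranch} \sum_{h \in E_\eta} q(h,t) = x(\eta,t) \quad \text{for all } t \in [-n,n]^3. \end{equation}
We have $y'' \in Y(V_n,v)$. By (\ref{eqpat}) there is $y' \in Y$ which agrees with $y''$ on $B(\rho_n)$. Tiles have diameter less than $|V_n|$, so by (\ref{eqrho}) this ball contains $E$, the sets $E_\eta$ and all their neighbors.

Let $x'$ be a flow for $(y',\omega)$ and let $t \in [-n,n]^3$. The only open edge leaving $E_\eta$ is $\eta$. Summing (\ref{eqflow}) over $E_\eta$ and using (\ref{eqbranch}) gives $x'(\eta,t) = x(\eta,t)$. Now fix a component $C$ and consider the edges meeting $C$ on which $x(\cdot,t)$ and $x'(\cdot,t)$ differ. They form a finite forest, in which no edge other than $\eta_C$ leaves $C$. The charges on $C$ have not changed, so every vertex of $C$ has even degree in this forest. It therefore has at most one leaf, and hence has no edges. \end{proof}

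\section{Enforcing $Y$ by local rules.} \label{sec4}

\subsection{Registers.}

A register is a function $r: \FF \to G$. Given $y \in A^\FF$, we let the following instructions act bijectively on registers:
\[ (\sigma_s r)(h) = r(s^{-1}h) \quad (s \in S \cup S^{-1}), \qquad (\lambda_\varphi r)(h) = \varphi(y(h)) \, r(h) \quad (\varphi: A \to G). \]
Words in the instructions are executed from left to right, and $u^{-1}$ is the word which undoes $u$ one letter at a time. By induction, a word $u$ acts by
\[ (ur)(h) = f_u(h \cdot y) \, r(w_u^{-1}h), \]
where $w_u \in B(|u|)$ and $f_u: A^\FF \to G$ depends only on the coordinates in $B(|u|)$. Say that $u$ is \textbf{null} if $w_u = e$ and $f_u = 1$ on $Y$. This property is decidable, since the patterns of $Y$ are. There are null words of every length, because $\varphi$ may be identically $1$.

For $a \in \FF$, let $\sigma_a$ be the reduced word in the $\sigma_s$ which sends $r$ to $h \mapsto r(a^{-1}h)$. Then
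\begin{equation} \label{eqconj} \text{the word } \sigma_a \lambda_\varphi \sigma_a^{-1} \text{ multiplies } r(h) \text{ on the left by } \varphi(y(ah)). \end{equation}
The next lemma is Barrington's argument \cite{Barr89}.

\begin{lemma} \label{lembarr} For every cylinder set $C \subseteq A^\FF$ and every $g \in G$ there is a word $u$ such that $w_u = e$, $f_u = g$ on $C$ and $f_u = 1$ off $C$. \end{lemma}

\begin{proof} By (\ref{eqconj}) this holds when $C$ depends on one coordinate. If it holds for $C$ and $C'$, then commutators of the corresponding words show that it holds for $C \cap C'$ when $g$ is a commutator. Commutators generate $G$. \end{proof}

\subsection{Tests.}

We will check that $y \in Y$ by running all null words and verifying that they have no effect. In a limit of longer and longer checks, the register is no longer determined by $y$ and may contain anything. To retain minimality, every register pattern must therefore be attainable in the middle of any sufficiently long check. We achieve this by masking the register with distant labels of $y$.\\
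\\
Let $\nu: \FF \to \ZZ$ be the exponent sum of $s_1$. Fix a computable sequence $(g_j)_{j \geq 1}$ in which each element of $\FF$ appears along some infinite arithmetic progression. Let $a_j$ be the element of $\langle s_1 \rangle g_j$ with $\nu(a_j) = j^2$. Let $\lambda$ be the instruction which multiplies $r(h)$ by $\ell_y(h)$, and let
\[ M_i = (\sigma_{a_1} \lambda \sigma_{a_1}^{-1}) \cdots (\sigma_{a_i} \lambda \sigma_{a_i}^{-1}). \]
By (\ref{eqconj}), the word $M_i$ multiplies $r(h)$ on the left by
\[ \mu_i(h) = \ell_y(a_i h) \cdots \ell_y(a_1 h). \]

\begin{definition} Let $\#$ be a new symbol. A \textbf{test} is a word $\# M_{|u|} \, u \, M_{|u|}^{-1}$ where $u$ is null. Its body is the part following $\#$. In particular $\#$ alone is a test. \end{definition}

For $y \in Y$ the body of a test acts trivially. Write $\mathbf{1}$ for the register which is identically $1$.

\begin{lemma} \label{lemmask} Let $U \subseteq Y$ be nonempty and open, and let $b \in \NN$. There is $R$ with the following property. If $u'u''$ is the body of a test and $|u'|,|u''| \geq R$, then for every function $p: B(b) \to G$ there is $y \in U$ for which $(u'\mathbf{1}) \rest B(b) = p$. \end{lemma}

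\begin{proof} Write $u'u'' = M_{|u|} u M_{|u|}^{-1}$. There are $i$, $w$ and $f$ such that
\begin{equation} \label{eqstate} (u'\mathbf{1})(h) = f(h \cdot y) \, \mu_i(w^{-1}h) \end{equation}
for all $y \in Y$, and one of the following holds. If $u'$ ends within $M_{|u|}$ or $M_{|u|}^{-1}$, then $f = 1$. If $u'$ ends within $u$, then $i = |u|$, $w \in B(i)$ and $f$ depends only on the coordinates in $B(i)$. In both cases $\min(|u'|,|u''|) \leq |M_{i+1}|+i$. So by taking $R$ large we can make $i$ as large as we like.

Apply Lemma \ref{lemflex} to $U$ with $N = |B(b)|$, obtaining $n$ and $v$. If $i$ is large, every element of $B(|V_n|)$ appears as some $g_j$ with $i/2 \leq j \leq i$. So for each $h \in B(b)$ we can choose $j$ in this range with $g_j w^{-1} h v = v^*$. Put $z_h = a_j w^{-1} h$. Since $s_1$ fixes $v^*$, we have $z_h v = v^*$, which is unlabelled.

Suppose that $z_h = a_{j'} w^{-1} h'$ with $h' \in B(b)$. Applying $\nu$ gives $|j^2 - j'^2| \leq 2b$. For $i > 4b$ this forces $j' = j$, and then $h' = h$. Moreover, if $f \neq 1$ then $\nu(z_h) \geq i^2/4 - i - b$. For large $i$ this exceeds $i+b$, so $f(h' \cdot y)$ does not depend on $y(z_h)$ for any $h' \in B(b)$.

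Thus the label at $z_h$ appears exactly once in the product (\ref{eqstate}) for $h$, and does not affect the product for any other point of $B(b)$. By Lemma \ref{lemflex} there is a point of $U$ whose labels at the sites $z_h$ can be changed freely within $U$. Choose them so that (\ref{eqstate}) equals $p(h)$ for each $h \in B(b)$. \end{proof}

\subsection{The program.}

Call a finite word admissible if it occurs in a concatenation of tests. This is decidable. Indeed, every word $u$ without $\#$ is admissible, since $uu^{-1}$ is null. For the other words it suffices to recognize tests and their initial and final segments, and a segment of length $l$ of either kind already belongs to a test with $|u| \leq l$. Call a bi-infinite sequence admissible if all its finite subwords are.

Let $P_0$ be the constant sequence $\#$, with period $p_0 = 1$. For $n \geq 1$ compute a periodic concatenation of tests $P_n$, with period $p_n$ divisible by $p_{n-1}$, in which every admissible word of length $n$ occurs at every position modulo $p_{n-1}$. This is possible because we can pad with the test $\#$.

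Consider configurations $\tau$ on $\ZZ^2$ whose rows $\tau(\cdot,t_2)$ are all admissible. Let $T_n$ consist of those for which there are $\alpha,\beta \in \ZZ$ such that
\[ \tau(t_1,t_2) = P_j(t_1 - \alpha) \quad \text{whenever } \mathrm{val}(t_2-\beta) = j < n. \]
For $n \geq 1$ only $\alpha \bmod p_{n-1}$ and $\beta \bmod 2^n$ matter, so the $T_n$ form a decreasing sequence of subshifts. Let $T = \bigcap_n T_n$.

\begin{lemma} \label{lemprog} The subshift $T$ is minimal and effective. Every $\tau \in T$ contains every admissible word in some row, and has at most one row without a $\#$. There is $\tau_0 \in T$ in which every row is one of the $P_j$, and the rows other than $P_0,\ldots,P_j$ lie in a single residue class modulo $2^{j+1}$. \end{lemma}

\begin{proof} For $\tau_0$, take a $2$-adic integer $\beta \notin \ZZ$ and let row $t_2$ be $P_{\mathrm{val}(t_2-\beta)}$.

Consider a pattern of $T_n$ on a rectangle with $n$ columns and $2^n$ rows. Exactly one of these rows is congruent to $\beta$ modulo $2^n$. It carries an admissible word of length $n$. The other rows are determined by their position relative to this row and by the horizontal position modulo $p_{n-1}$. Any point of $T_{n+1}$ has a row which is a translate of $P_n$, surrounded by the same arrangement of other rows. By the choice of $P_n$, the pattern occurs there. So $T$ is minimal, and its patterns on such rectangles are exactly those of $T_n$, which we can list.

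Every $\tau \in T$ has a translate of each $P_n$ among its rows, so it contains every admissible word. Two rows without a $\#$ would be congruent modulo $2^n$ for all $n$. \end{proof}

Let $D$ be the minimal SFT over $\ZZ^3$ which Theorem \ref{thmDR} associates to $T$. We call the point $\tau \in T$ determined by $d \in D$ the program of $d$.

\subsection{The base subshift.}

Let $Z$ be the set of configurations $(y,\omega,d,r)$ on $\Gamma$ with the following four layers.
\begin{description}
\item[(Z1)] The layer $y$ takes values in $A$ and is constant along $\ZZ^3$.
\item[(Z2)] The layer $\omega$ is a point of $\Omega$, as in Section \ref{secsim}.
\item[(Z3)] The layer $d$ is constant along $\FF$ and is a point of $D$. Let $\tau$ be its program.
\item[(Z4)] The layer $r$ takes values in $G$ and does not depend on $t_3$, so it is a family of registers $r_{t_1,t_2}$. If $\tau(t_1,t_2)$ is an instruction, it transforms $r_{t_1,t_2}$ into $r_{t_1+1,t_2}$. If $\tau(t_1,t_2) = \#$, then $r_{t_1,t_2} = r_{t_1+1,t_2} = \mathbf{1}$.
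\end{description}
All these conditions are given by local rules, so $Z$ is an SFT. Note that we have not required $y \in Y$.

\begin{lemma} \label{lemlift} Forgetting $r$ maps $Z$ onto $Y \times \Omega \times D$. In a row of $\tau$ which contains a $\#$, the registers are determined, and each of their values depends on finitely many symbols of $y$ and $\tau$. In a row without a $\#$, the register at any one time $t_1$ is arbitrary and determines the others. \end{lemma}

\begin{proof} Suppose that $(y,\omega,d,r) \in Z$ and $y \notin Y$. Choose a cylinder $C$ which contains $y$ and is disjoint from $Y$. Let $u$ be given by Lemma \ref{lembarr} for $C$ and some $g \neq 1$. Then $u$ is null, so by Lemma \ref{lemprog} the word $\# M_{|u|} u M_{|u|}^{-1} \#$ occurs in a row of $\tau$. The register is $\mathbf{1}$ at the first $\#$. At the second, its value at $e$ is $\mu_{|u|}(e)^{-1} g \, \mu_{|u|}(e) \neq 1$. This contradicts (Z4).

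Conversely, let $y \in Y$. The word between two consecutive symbols $\#$ in a row is the body of a test, so it acts trivially. The remaining assertions follow because the instructions are invertible and local. \end{proof}

\begin{proposition} \label{propbase} The SFT $Z$ is minimal. \end{proposition}

\begin{proof} The group $\FF$ acts minimally on $Y \times \Omega$ by Lemma \ref{lemjoint} and acts trivially on $D$, while $\ZZ^3$ acts minimally on $D$. Hence $Y \times \Omega \times D$ is minimal, and every nonempty subshift of $Z$ projects onto it. So it suffices to prove the following. Given $(y,\omega,d,r) \in Z$ and $n \in \NN$, there are $y' \in Y$ and $d' \in D$ such that every point of $Z$ above $(y',\omega,d')$ agrees with $(y,\omega,d,r)$ on $W = B(n) \times [-n,n]^3$.

By Lemma \ref{lemlift} there are open sets $U \ni y$ and $U' \ni d$ such that any $y' \in U$ and $d' \in U'$ give the correct symbols on $W$, except possibly for the registers in a row of $\tau$ without a $\#$. If no such row meets $W$, we are done. Otherwise there is exactly one, say row $t_2$. We may assume that all points of $U$ agree on $B(3n)$. Then the registers of this row on $W$ are determined by $r_{-n,t_2} \rest B(3n)$.

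Let $R$ be given by Lemma \ref{lemmask} for $U$ and $b = 3n$. Choose $d_0 \in D$ with program $\tau_0$. Its orbit is dense, so we can choose $d' \in U'$ in this orbit whose program has no $\#$ in row $t_2$ within distance $R$ of time $-n$. This row is a concatenation of tests. So time $-n$ divides the body of a test into two words of length at least $R$. By Lemma \ref{lemmask} there is $y' \in U$ for which the register at this time agrees with $r_{-n,t_2}$ on $B(3n)$. \end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $X$ be the set of configurations $(y,\omega,d,r,x)$ such that $(y,\omega,d,r) \in Z$ and $x$ is a flow for $(y,\omega)$. The conditions defining a flow are local, so $X$ is an SFT over $\Gamma = \FF \times \ZZ^3$. It is nonempty because flows always exist.

\subsection{Minimality}

In this subsection we show that $X$ is minimal. Let $X' \subseteq X$ be a nonempty subshift. By Proposition \ref{propbase} it projects onto $Z$. Fix $(y,\omega,d,r,x) \in X$, and for each $n$ let $y^{(n)}$ be given by Proposition \ref{propforce}. Then $y^{(n)} \to y$.

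By Lemma \ref{lemlift} there are points $(y^{(n)},\omega,d,r^{(n)}) \in Z$ with $r^{(n)} \to r$. Indeed, in the rows containing a $\#$ the registers depend continuously on $y$, and in a row without one we keep the register at time $0$ unchanged. The subshift $X'$ contains a point $(y^{(n)},\omega,d,r^{(n)},x^{(n)})$ for some flow $x^{(n)}$. By the choice of $y^{(n)}$, this flow agrees with $x$ on $B(n) \times [-n,n]^3$. Letting $n \to \infty$ shows that $(y,\omega,d,r,x) \in X'$. Hence $X' = X$.

\subsection{Choosing a periodic model of the base}

In this subsection we find periodic configurations which nearly obey the rules of $Z$. Fix $j \in \NN$. Choose $i \geq j$ so large that $\rho_i$ exceeds the length of every test in $P_0,\ldots,P_j$, and fix $v \in V_i$. Let $y \in Y(V_i,v)$ be the configuration in which all undecided edges are open and all unlabelled vertices have label $1$. Then $h \cdot y$ depends only on $hv$. Although $y$ need not lie in $Y$, by (\ref{eqpat}) all of its patterns on $B(\rho_i)$ occur in $Y$. So the bodies of the tests in $P_0,\ldots,P_j$ act trivially for this $y$.

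Fix $\omega \in \Omega$ and $d_0 \in D$ with program $\tau_0$. In the rows of $\tau_0$ equal to one of $P_0,\ldots,P_j$, there are registers satisfying (Z4), and their values at $h$ depend only on $hv$. In the other rows, let all registers be $\mathbf{1}$. Now take a large integer $l$. Restrict $d_0$, $\omega_1$, $\omega_2$, $\omega_3$ and the registers to the cube $[0,l)^3$ and extend them periodically. Using the same formulas as before, we obtain a configuration $\zeta_j$ on $\Gamma$ whose value at $(h,t)$ depends only on $hv$, $\chi(h) \bmod l$ and $t \bmod l$.

The rules of $Z$ can fail for $\zeta_j$ only in two ways. Either $t$ or one of the points $t+\chi_1(h)$, $t+\chi_2(h)$, $t+\chi_3(h)$ is within a bounded distance of a face of the cube modulo $l$, or the row $t_2$ is not one of $P_0,\ldots,P_j$. By Lemma \ref{lemprog}, when $l$ is large these points make up a fraction at most $2^{-j}$ of any finite quotient on which $\zeta_j$ is defined.

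\subsection{Counting flows}

In this subsection we bound the sofic entropy of $X$ from below. Let $(N_n)$ be cofinal in $\Gamma$ and write $Q_n = \Gamma/N_n$. For large $n$, the map $(h,t) \mapsto hv$ and the configuration $\zeta_j$ are both defined on $Q_n$. Consider the graph on $Q_n$ formed by the open edges $\{z,sz\}$ of $\zeta_j$, where $s \in S$. It covers the graph of edges of $V_i$ which are not deleted. By (F2) it has more than $(m-1)|Q_n|$ edges, and by (F1) each of its components has at least $|V_i| \geq 2^j$ vertices.

Choose a spanning tree and a root in each component. More than $(m-2)|Q_n|$ open edges lie outside these trees. Give them arbitrary values in $\ZZ/2$, and give the closed edges the value $0$. Working from the leaves of each spanning tree toward its root, we can choose values on the remaining edges so that (\ref{eqflow}) holds at every vertex other than the roots.

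This produces at least $2^{(m-2)|Q_n|}$ distinct functions on $Q_n$, each of which obeys the rules of $X$ at all but a fraction $2^{-j+1}$ of the points. Letting $j$ tend to infinity slowly with $n$, Lemma \ref{lemcount} gives
\begin{equation} \label{eqent} \hsof(\Gamma \actson X) \geq (m-2)\log 2. \end{equation}

\subsection{Conclusion} \label{secconc}

Finally, let $k \geq 2$ and take $m = 10(k-1)+1$. Then $\FF$ is a subgroup of index $10$ in $\FF_k$, so $\Gamma$ has index $10$ in $\Gamma' = \FF_k \times \ZZ^3$. Let $X'$ be the induced subshift over $\Gamma'$. A point of $X'$ consists of a layer of the form $\gamma \mapsto \gamma g^{-1}\Gamma \in \Gamma'/\Gamma$ for some $g \in \Gamma'$, together with a second layer. The second layer is blank outside the coset $\Gamma g$ on which the first layer equals $\Gamma$, and its restriction $\gamma \mapsto \xi(\gamma g)$ to that coset is a point of $X$.

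These conditions are local, so $X'$ is an SFT. Every orbit in $X'$ meets the clopen copy of $X$ given by $g = e$, and $\Gamma$ acts minimally on this copy. So $X'$ is minimal.

A cofinal sequence $(N_n)$ in $\Gamma'$ is eventually contained in $\Gamma$ and is cofinal there. Each function on $\Gamma/N_n$ counted in the proof of (\ref{eqent}) extends by blanks to a function on $\Gamma'/N_n$ which obeys the rules of $X'$ at all but a vanishing fraction of the points. By Lemma \ref{lemcount},
\[ \hsof(\Gamma' \actson X') \geq \frac{m-2}{10} \log 2 > 0. \]
Thus $X'$ has the properties asserted in Theorem \ref{thm1}. \qed\\
\\
We do not know whether $\ZZ^3$ can be replaced by $\ZZ$ or $\ZZ^2$ in Theorem \ref{thm1}, or whether an SFT of positive sofic entropy can be uniquely ergodic.

\end{document}
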